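\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CN}{\mathcal{N}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\Rp}{\mathbb{R}_+^n}
\newcommand{\vr}{{\boldsymbol \rho}}
\newcommand{\vf}{{\boldsymbol f}}
\newcommand{\vh}{{\boldsymbol h}^0}
\newcommand{\vH}{{\boldsymbol H}}
\newcommand{\vT}{{\boldsymbol T}}
\newcommand{\vx}{{\boldsymbol x}}
\newcommand{\vy}{{\boldsymbol y}}
\newcommand{\vm}{{\boldsymbol m}}
\newcommand{\vz}{{\boldsymbol 0}}

\begin{document}

\title{A Short Proof of the Feasibility Condition for LTE Cell Load Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cell loads of an LTE network are commonly modeled by a system of
non-linear equations. Siomina and Yuan proved that this system has a
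solution exactly when an associated linear system has one, that the
solution is unique, and that the linear solution bounds it from below.
We give a short and self-contained proof of all three statements. The
reciprocal of the Shannon rate is a harmonic mean, and this places the
linear function between the load function and a rescaled copy of it.
Necessity and sufficiency then take one line each. The proof uses no
concavity, asymptotic analysis, optimization, or spectral theory. It
also shows that the linear solution gives the true load up to an
explicit factor, which is best possible.
\end{abstract}

\begin{IEEEkeywords}
cell load coupling, feasibility, fixed point, harmonic mean, network planning
\end{IEEEkeywords}

\section{Introduction}
\label{sec:introduction}

In an LTE network, a cell that uses more of its time-frequency resource
causes more interference to its neighbors. The neighbors then need more
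resource to serve their own demand, and return more interference.
Whether this feedback settles at finite load values is the first
question to ask about a candidate network design. In the load-coupling
model, it is the question of whether a non-linear system
$\vr=\vf(\vr)$ has a non-negative solution. The main result of Siomina
and Yuan \cite{SiYu12} is that a linear system $\vr=\vh(\vr)$ always
gives the right answer.

In this paper, we derive that result from the inequalities
\begin{equation}
\label{eq:key}
\frac{1}{\kappa}\,\vf(\kappa\vr)\;\leq\;\vh(\vr)\;\leq\;\vf(\vr),
\qquad \vr\geq\vz,
\end{equation}
where $\kappa$ is an explicit constant. For non-decreasing functions,
existence of a fixed point passes from a larger function to a smaller
one. The two outer functions in \eqref{eq:key} differ only in the unit
of load, so either all three functions have a fixed point or none does.

There are three contributions. First, we obtain every property of $\vf$
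that is needed, including the one behind uniqueness, from a single
integral formula. Second, we use \eqref{eq:key} to prove both
directions of the theorem by the same step. Third, we show that the
linear solution underestimates the load by at most the factor $\kappa$,
however close the network is to infeasibility.

Section~\ref{sec:related} reviews the earlier proofs, and
Section~\ref{sec:model} sets up the two systems. The complete proof is
in Sections~\ref{sec:property} and~\ref{sec:existence}.
Section~\ref{sec:bounds} examines the factor $\kappa$, and
Section~\ref{sec:conclusion} concludes.

\section{Related Works}
\label{sec:related}

The model goes back to \cite{SiFuFo09,MaKo10}. The result that we
reprove consists of Theorems~4, 8, and~11 of \cite{SiYu12}, in the
numbering of the arXiv version. There, uniqueness and the lower bound
rest on a sign analysis of the Hessian of $\vf$. Existence is obtained
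from two optimization problems, a perturbation of the slopes of $\vh$,
and a limit evaluated by repeated use of l'H\^opital's rule. Building on
this result, Ho et al.\ \cite{HoYuSu14} express feasibility as a
spectral radius condition.

Two later lines of work recover the feasibility condition from general
theory. In \cite{CaShSt16}, Cavalcante et al.\ study positive concave
mappings. They construct an affine lower bound by means of
supergradients and recession functions, and obtain sufficiency for
mappings that also have an affine upper bound with the same matrix.
Their Propositions~4 and~5 combine these bounds with the theory of
standard interference functions \cite{Ya95} and the spectral criterion
for non-negative linear systems. In \cite{CaSt17,CaLiSt19}, existence
of a fixed point is characterized for every continuous standard
interference mapping, through asymptotic mappings and their non-linear
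spectral radius. Both approaches cover many more models than we do.

The work closest to ours is \cite{CaShSt16}, and the idea of bounding
$\vf$ on both sides with the same matrix is due to it. Our proof is
simpler in two respects. The route of \cite{CaShSt16} needs the
concavity of $\vf$ as an input, followed by convex analysis. Here the
scalar Lemma~\ref{lem:scalar} replaces both. Moreover, \cite{CaShSt16}
links the upper and lower bounds through the spectral radius of their
common matrix. Here the rescaling in \eqref{eq:key} compares $\vf$
directly with $\vh$, and nothing has to be proved about the matrix.

The tools that we use are classical, and we prove each where it is
needed. The integral \eqref{eq:harmonic} and the first two inequalities
of Lemma~\ref{lem:scalar} are standard facts about the logarithmic
mean, in our notation; see \cite{Ca72}. The constant $1/2$ appears as a
limit in the proof of \cite[Lemma~10]{SiYu12}. The ratio argument for
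uniqueness is the one in \cite{Ya95,Ke01,SiYu12}, and
Lemma~\ref{lem:tarski} is the Knaster--Tarski argument \cite{Ta55}.
To our knowledge, their combination through \eqref{eq:key} and the
sharp factor $\kappa$ have not appeared before.

\section{The System Model}
\label{sec:model}

Let $\CN=\{1,\dots,n\}$ be the cells, and let $\CJ_i$ be the finite set
of pixels served by cell $i$. Pixel $j$ has demand $d_j$, and the gain
from cell $i$ to pixel $j$ is $g_{ij}$. Each cell has $K$ resource
units of bandwidth $B$. Cell $i$ transmits with power $P_i>0$ per unit,
and the noise power is $\sigma^2>0$. Gains are non-negative, and
positive on serving links. Pixels and cells without demand carry no
load and can be deleted, so we take $d_j>0$ and $\CJ_i\neq\emptyset$.

The load function of \cite{SiYu12} is
\[
f_i(\vr)=\sum_{j\in\CJ_i}
\frac{d_j}{KB\log_2\left(1+
\frac{P_ig_{ij}}{\sum_{k\in\CN\setminus\{i\}}P_kg_{kj}\rho_k+\sigma^2}\right)},
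\qquad i\in\CN,\ \vr\in\Rp .
\]
For $j\in\CJ_i$ and $u>0$, put
\[
w_j=\frac{d_j\ln 2}{KB},\quad
c_{ij}=\frac{\sigma^2}{P_ig_{ij}},\quad
b_{ikj}=\frac{P_kg_{kj}}{P_ig_{ij}},\quad
v_{ij}(\vr)=\sum_{k\in\CN\setminus\{i\}}b_{ikj}\rho_k,\quad
\varphi(u)=\frac{1}{\ln(1+1/u)}.
\]
The linear function of \cite{SiYu12} is $\vh(\vr)=\vH\vr+\vf(\vz)$,
where $H_{ii}=0$ and $H_{ik}=\sum_{j\in\CJ_i}w_jb_{ikj}$ for $k\neq i$.
In this notation, the two functions read
\begin{equation}
\label{eq:functions}
f_i(\vr)=\sum_{j\in\CJ_i}w_j\,\varphi\big(c_{ij}+v_{ij}(\vr)\big),
\qquad
h_i^0(\vr)=\sum_{j\in\CJ_i}w_j\big(\varphi(c_{ij})+v_{ij}(\vr)\big).
\end{equation}

Vector inequalities, strict or not, are meant in every component.
Since $\varphi$ is positive and increasing, $\vf$ and $\vh$ are
positive and non-decreasing on $\Rp$. A system is called feasible if it
has a solution in $\Rp$. As in \cite{SiYu12}, loads are allowed to
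exceed one.

\section{Fundamental Properties}
\label{sec:property}

The starting point is that $\varphi(u)$ is the harmonic mean of the
numbers between $u$ and $u+1$:
\begin{equation}
\label{eq:harmonic}
\frac{1}{\varphi(u)}=\int_0^1\frac{dt}{u+t}.
\end{equation}
The following lemma contains all the analysis that the proof requires.

\begin{lemma}
\label{lem:scalar}
For $u>0$ and $\lambda>1$,
\[
\text{(a)}\ \ \varphi'(u)\geq 1,\qquad
\text{(b)}\ \ \varphi(u)\leq u+\tfrac12,\qquad
\text{(c)}\ \ \varphi(\lambda u)<\lambda\varphi(u).
\]
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:harmonic} and the Cauchy--Schwarz inequality,
\[
\varphi'(u)=\frac{\int_0^1(u+t)^{-2}\,dt}{\big(\int_0^1(u+t)^{-1}\,dt\big)^2}\geq1 .
\]
Part (b) says that the harmonic mean is at most the arithmetic mean.
Part (c) follows from \eqref{eq:harmonic}, because
$\lambda u+t<\lambda(u+t)$ for $t>0$.
\end{IEEEproof}

Part (c) settles uniqueness for both systems.

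\begin{theorem}
\label{theo:unique}
Each of the systems $\vr=\vf(\vr)$ and $\vr=\vh(\vr)$ has at most one
solution in $\Rp$.
\end{theorem}

\begin{IEEEproof}
Let $\vT$ be $\vf$ or $\vh$. Then $\vT(\lambda\vr)<\lambda\vT(\vr)$ for
$\lambda>1$. For $\vh$, this holds because $\vf(\vz)>\vz$. For $\vf$,
it holds term by term in \eqref{eq:functions}, because
$\varphi(c+\lambda v)\leq\varphi(\lambda(c+v))<\lambda\varphi(c+v)$.

Let $\vx$ and $\vy$ be solutions, necessarily positive, and let
$\lambda=\max_i x_i/y_i$. If $\lambda>1$, then
$\vx=\vT(\vx)\leq\vT(\lambda\vy)<\lambda\vT(\vy)=\lambda\vy$, which
fails in the component attaining the maximum. Thus $\vx\leq\vy$, and by
symmetry $\vx=\vy$.
\end{IEEEproof}

\section{Determining Solution Existence and Bounding}
\label{sec:existence}

To solve an equation system with a non-decreasing right-hand side, it
is enough to satisfy its inequality form.

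\begin{lemma}
\label{lem:tarski}
Let $\vT:\Rp\to\Rp$ be non-decreasing. If $\vT(\vy)\leq\vy$ for some
$\vy\in\Rp$, then $\vT$ has a fixed point $\vm\leq\vy$.
\end{lemma}

\begin{IEEEproof}
Let $\vm$ be the componentwise infimum of
$S=\{\vr\in\Rp:\vT(\vr)\leq\vr\}$, a set that contains $\vy$. For every
$\vr\in S$ we have $\vT(\vm)\leq\vT(\vr)\leq\vr$, so $\vT(\vm)\leq\vm$.
Applying $\vT$ to this inequality shows that $\vT(\vm)\in S$, so
$\vm\leq\vT(\vm)$.
\end{IEEEproof}

Next we compare the two functions. Define
\begin{equation}
\label{eq:kappa}
\kappa=\max_{i\in\CN}\ \frac{1}{f_i(\vz)}\sum_{j\in\CJ_i}w_j\left(c_{ij}+\tfrac12\right).
\end{equation}

\begin{lemma}
\label{lem:compare}
For all $\vr\in\Rp$, we have $\vh(\vr)\leq\vf(\vr)$ and
$\vf(\kappa\vr)\leq\kappa\vh(\vr)$.
\end{lemma}

\begin{IEEEproof}
By Lemma~\ref{lem:scalar}(a), $\varphi(c)+v\leq\varphi(c+v)$ for $c>0$
and $v\geq0$. This gives the first inequality term by term in
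\eqref{eq:functions}. By Lemma~\ref{lem:scalar}(b) and
\eqref{eq:kappa},
\[
f_i(\kappa\vr)\leq\sum_{j\in\CJ_i}w_j\left(c_{ij}+\tfrac12+\kappa v_{ij}(\vr)\right)
\leq\kappa f_i(\vz)+\kappa(\vH\vr)_i=\kappa h_i^0(\vr),
\]
which is the second.
\end{IEEEproof}

We arrive at the theorem of Siomina and Yuan, with an upper bound
added.

\begin{theorem}
\label{theo:main}
The system $\vr=\vf(\vr)$ is feasible if and only if the linear system
$\vr=\vh(\vr)$ is feasible. In that case, their respective solutions
$\vr^*$ and $\vr^0$ are unique, and
\[
\vr^0\leq\vr^*\leq\kappa\vr^0 .
\]
\end{theorem}

\begin{IEEEproof}
Uniqueness is Theorem~\ref{theo:unique}. We apply
Lemma~\ref{lem:compare} and then Lemma~\ref{lem:tarski}, once in each
direction.

If $\vr^*$ exists, then $\vh(\vr^*)\leq\vf(\vr^*)=\vr^*$, so $\vh$ has
a fixed point $\vr^0\leq\vr^*$.

If $\vr^0$ exists, then
$\vf(\kappa\vr^0)\leq\kappa\vh(\vr^0)=\kappa\vr^0$, so $\vf$ has a
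fixed point $\vr^*\leq\kappa\vr^0$.
\end{IEEEproof}

This completes the proof. For readers who prefer the form given in
\cite{HoYuSu14}, we recall why the linear system is feasible exactly
when $\vH$ has spectral radius below one. If $\vr^0$ exists, then
$\vH\vr^0<\vr^0$, so the non-negative matrix
$\mathrm{diag}(\vr^0)^{-1}\vH\,\mathrm{diag}(\vr^0)$, which is similar
to $\vH$, has all row sums below one. Conversely, if the spectral
radius is below one, then $\sum_{m\geq0}\vH^m\vf(\vz)$ converges to a
non-negative solution.

\section{Quality of the Bounds}
\label{sec:bounds}

The upper bounds in \cite{SiYu12} come from tangent hyperplanes of
$\vf$, and require a further linear system to be feasible. The bound
$\kappa\vr^0$ may be less tight, but it is available whenever $\vr^*$
exists, and it needs no further system. The factor can be estimated
from the largest signal-to-noise ratio on a serving link,
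$\gamma_{\max}=\max_{i\in\CN,\,j\in\CJ_i}1/c_{ij}$.

\begin{corollary}
\label{cor:snr}
In every feasible network,
$\vr^*\leq\big(1+\frac12\ln(1+\gamma_{\max})\big)\vr^0$.
\end{corollary}

\begin{IEEEproof}
Since $f_i(\vz)=\sum_{j\in\CJ_i}w_j\varphi(c_{ij})$, the constant
$\kappa$ is at most the largest of the ratios
$(c_{ij}+\frac12)/\varphi(c_{ij})=(c_{ij}+\frac12)\ln(1+1/c_{ij})$.
The claim follows from $c\ln(1+1/c)\leq1$ and
Theorem~\ref{theo:main}.
\end{IEEEproof}

A two-cell example shows that neither constant in
Theorem~\ref{theo:main} can be improved. Let each cell serve one pixel,
with common parameters $w,b,c>0$ and $wb<1$. Then
$\kappa=(c+\frac12)/\varphi(c)$, regardless of $w$. By uniqueness, the
two cells have the same load in each system, and we denote these loads
by $\rho^0$ and $\rho^*$. With $u=c+b\rho^*$, the two systems give
\[
(1-wb)\rho^0=w\varphi(c),\qquad
(1-wb)\rho^*=w\big(c+\varphi(u)-u\big),
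\]
and hence
\[
\frac{\rho^*}{\rho^0}=\frac{c+\varphi(u)-u}{\varphi(c)} .
\]

As $w\to0$, we have $\rho^*\leq\kappa\rho^0\to0$. Thus $u\to c$, and
the ratio tends to $1$. As $w$ increases to $1/b$, we have
$\rho^*\geq\rho^0\to\infty$. Thus $u\to\infty$, and the expansion
$\ln(1+1/u)=1/u-1/(2u^2)+O(u^{-3})$ gives $\varphi(u)-u\to\frac12$.
The ratio then tends to $\kappa$.

\section{Conclusions}
\label{sec:conclusion}

We have proved the feasibility condition of Siomina and Yuan, together
with uniqueness and the lower bound, from three inequalities for a
harmonic mean and two elementary order arguments. The linear system
decides feasibility because it lies between the load-coupling system
and a rescaled copy of that system. For the same reason, its solution
determines every cell load up to the factor $\kappa$ over the whole
range of feasible demand.

\end{document}
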